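\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{rk}{Remark}

\begin{document}
\title{Localized Gibbs measures on trees\\ via the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Henning and K\"ulske on localized Gibbs measures for $\Z^k$-valued gradient models on regular trees, including its two-sided localization bounds. Away from the localization center, the boundary law equation is solved by a power series in the normalizing constant with nonnegative coefficients. The one remaining equation is solved by the intermediate value theorem. No contraction estimate and no compactness argument in a sequence space is needed, and one of the two inequalities in the original hypothesis can be dropped. We also recover the coexistence with delocalized gradient Gibbs measures, under weaker assumptions.
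\end{abstract}

\section{Introduction}
A gradient model on the tree with $d+1$ neighbors per site, $d\geq2$, consists of spins $\sigma_v\in\Z^k$ with formal weight
\[
\prod_{v\sim w}Q(\sigma_v-\sigma_w),
\]
where the transfer operator $Q=e^{-\beta U}$ is positive and even. This weight does not change when all spins are shifted by the same amount, and the spin space is not compact. Hence even the existence of a Gibbs measure requires an argument. By the work of Zachary \cite{Z83}, it is enough to find a number $t>0$ and a positive function $x\in l_{d+1}(\Z^k)$ with
\begin{equation}\label{eq:bl}
x=t\,Q*x^d .
\end{equation}

We know of three approaches to this equation for general $Q$. Henning and K\"ulske \cite[Theorem 1]{HK21} solve it whenever two norms of $Q$ lie in a ``good set'' $G_d$, and they bound from both sides the mass which the single-site marginal puts outside its center. They eliminate $t$ by dividing by the equation at the origin, and prove that the resulting quotient is a contraction on a ball in $l_{d+1}$. Abbondandolo, Henning, K\"ulske and Majer \cite{AHKM24} obtain states which concentrate on prescribed finite sets, under a different smallness condition. They combine a contraction outside the finite set with Brouwer's theorem on it. Recently Abbondandolo and Majer \cite[Theorem A]{AM26} proved existence for all $Q\in l_{(d+1)/2}(\Z)$ by a variational argument based on concentration compactness, and noted that the result extends to $\Z^k$. Their theorem needs no smallness assumption, but does not include the localization bounds.

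The aim of this note is to prove the complete theorem of \cite{HK21} by more elementary means than any of these.

\subsection{Results}
\textbf{Localized Gibbs measures.}
Theorem \ref{thm:main} contains \cite[Theorem 1]{HK21} and its version for clock models. It holds on an explicit set $H_d$ which is strictly larger than $G_d$, and both localization bounds are sharper.

\medskip\noindent
\textbf{Ideas of proof.}
Dividing by the equation at the origin destroys a useful feature of \eqref{eq:bl}: its right-hand side is built from sums and products of nonnegative terms only. We therefore keep $t\in[0,1]$ as a parameter, prescribe $x(0)=1$, and solve the equations at all other points by comparing coefficients of $t$. The coefficients are nonnegative, so a single bound at $t=1$, which comes from Young's inequality, gives both convergence and continuity on $[0,1]$. The right-hand side of the equation at the origin runs from $0$ to a value at least $1$, and so it equals $1$ for some $t$.

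This replaces the Lipschitz estimates of \cite[Lemma 3 and Proposition 1]{HK21} and Banach's theorem. The localization bounds can be read off from the construction, without the separate perturbation estimate of \cite{HK21}. Finiteness of the partition functions, which is \cite[Lemma 1]{HK21}, comes as a by-product. The tools we quote for Theorem \ref{thm:main} are the inequalities of H\"older and Young and Kolmogorov's extension theorem.

\medskip\noindent
\textbf{Relation to earlier arguments.}
The choice of norms and the two estimates \eqref{eq:est} below are taken from \cite{HK21}. The plan of solving first away from the center, and then treating a finite-dimensional problem at the center, appears in \cite{AHKM24}. Scalar equations for a normalizing constant also occur for hard-core models with countably many spin values \cite{KMR22}. Our bound on the series is a form of the classical method of majorants, as used for tree expansions in \cite{FP07}. The contribution of this note is the expansion in $t$ at fixed $x(0)$, which makes it unnecessary ever to estimate the difference of two candidate solutions.

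\medskip\noindent
\textbf{Delocalized gradient Gibbs measures.}
The same construction on $\Z_q$ yields the coexistence result of \cite[Theorems 3 and 4]{HK21}, with $H_d$ in place of $G_d$ and without the double-series condition imposed there; see Theorem \ref{thm:coex}.

\medskip
Sections \ref{sec:loc} and \ref{sec:deloc} state the results on the two kinds of measures, and Section \ref{sec:appl} gives examples. All proofs are in Section \ref{sec:proofs}.

\section{Existence of localized Gibbs measures}\label{sec:loc}
\subsection{Definitions}
Fix an integer $d\geq2$. Let $(V,L)$ be the tree in which every vertex has $d+1$ neighbors, and fix $o\in V$. For $\Lambda\subset V$ let $\partial\Lambda$ be the set of vertices outside $\Lambda$ with a neighbor in $\Lambda$, and let $L_\Lambda$ be the set of edges meeting $\Lambda$.

The local state space $S$ is $\Z^k$ with $k\geq1$, or $\Z_q=\Z/q\Z$ with $q\geq2$. We put $S^*:=S\setminus\{0\}$ and write $\sigma_v$ for the coordinates on $S^V$. Products and powers of functions on $S$ are pointwise, and
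\[
(f*g)(i):=\sum_{j\in S}f(i-j)g(j),\qquad
\|f\|_{p,A}:=\Big(\sum_{j\in A}|f(j)|^p\Big)^{1/p}.
\]

A \emph{transfer operator} is an even function $Q:S\to(0,\infty)$ with $Q(0)=1$. For finite $\Delta\subset V$, the kernel $K_\Delta$ keeps the spins outside $\Delta$ and resamples those in $\Delta$ with probabilities proportional to
\begin{equation}\label{eq:spec}
\prod_{\{v,w\}\in L_\Delta}Q(\omega_v-\omega_w).
\end{equation}
It is well defined if the partition function, which is the sum of \eqref{eq:spec} over $\omega_\Delta$, is finite for every boundary condition. A \emph{Gibbs measure} is a probability measure $\mu$ on $S^V$ with $\mu K_\Delta=\mu$ for all finite $\Delta$.

\subsection{The main result}
As in \cite{HK21}, the hypothesis concerns the two numbers
\[
\gamma:=\|Q\|_{\frac{d+1}{2},S},\qquad \delta:=\|Q\|_{d+1,S^*}.
\]
Define
\[
H_d:=\{(\gamma,\delta)\in(1,\infty)\times(0,\infty)\mid \delta+\gamma r^d\leq r\text{ for some }r>0\}.
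\]
Maximizing $r-\gamma r^d$ shows that the condition is equivalent to
\begin{equation}\label{eq:H}
\delta\leq\Big(1-\frac1d\Big)(d\gamma)^{-\frac1{d-1}}.
\end{equation}
The good set $G_d$ of \cite{HK21} is defined in the same way, except that $r$ must also satisfy $2d\gamma r^{d-1}+2d\delta r^d<1$. Thus $G_d\subset H_d$. The inclusion is strict, because equality in \eqref{eq:H} forces $d\gamma r^{d-1}=1$.

For $(\gamma,\delta)\in H_d$ the polynomial $\delta+\gamma r^d-r$ is positive at $0$ and nonpositive at some $r>0$. We denote its smallest positive root by $\varepsilon$, so that
\begin{equation}\label{eq:eps}
\varepsilon=\delta+\gamma\varepsilon^d .
\end{equation}

\begin{thm}\label{thm:main}
Let $Q$ be a transfer operator with $(\gamma,\delta)\in H_d$. Then the kernels $K_\Delta$ are well defined, and there are pairwise distinct tree-automorphism invariant Gibbs measures $(\mu_i)_{i\in S}$, where $\mu_i$ is the image of $\mu_0$ under the shift of all spins by $i$. They satisfy
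\begin{equation}\label{eq:new}
\Big(\frac{\delta}{1+\delta\varepsilon^d}\Big)^{d+1}
\leq\frac{\mu_i(\sigma_o\neq i)}{\mu_i(\sigma_o=i)}\leq\varepsilon^{d+1},
\end{equation}
and in particular the bounds of \cite[Theorem 1]{HK21},
\begin{equation}\label{eq:old}
\Big(\delta\,\frac{1-\delta\varepsilon^d}{1+\gamma\varepsilon^{d-1}}\Big)^{d+1}
\leq\frac{\mu_i(\sigma_o\neq i)}{\mu_i(\sigma_o=i)}
\leq\Big(\delta\,\frac{1+\delta\varepsilon^d}{1-\gamma\varepsilon^{d-1}}\Big)^{d+1}.
\end{equation}
\end{thm}

\subsection{Boundary laws and their Gibbs measures}
If $x>0$ solves \eqref{eq:bl}, then $x^d$ is called a homogeneous \emph{boundary law}. Theorem \ref{thm:main} follows from two statements. The first provides a boundary law.

\begin{pro}\label{pro:bl}
If $(\gamma,\delta)\in H_d$, then there are $t\in(0,1]$ and $x:S\to(0,\infty)$ which solve \eqref{eq:bl} and satisfy
\[
x(0)=1,\qquad \frac{\delta}{1+\delta\varepsilon^d}\leq\|x\|_{d+1,S^*}\leq\varepsilon .
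\]
\end{pro}

The second is the homogeneous case of Zachary's construction \cite{Z83}. We include its proof to keep the argument self-contained.

\begin{lemma}\label{lem:gibbs}
Let $t>0$ and let $x\in l_{d+1}(S)$ be a strictly positive solution of \eqref{eq:bl}. Then the kernels $K_\Delta$ are well defined, and there is a tree-automorphism invariant Gibbs measure whose single-site marginal is proportional to $x^{d+1}$.
\end{lemma}

\begin{rk}
For $(\gamma,\delta)\in G_d$ our solution is a fixed point of the contraction of \cite{HK21} and lies in the ball considered there. In that case the two constructions give the same measures.
\end{rk}

\section{Existence of delocalized gradient Gibbs measures}\label{sec:deloc}
In this section $S=\Z$ and $Q\in l_1(\Z)$. A \emph{gradient event} is a measurable subset of $\Z^V$ which is invariant under joint shifts of all spins. The kernels $K_\Delta$ commute with these shifts, so they act on probability measures $\nu$ on the gradient events. Such a $\nu$ is a \emph{gradient Gibbs measure} if $\nu K_\Delta=\nu$ for all finite $\Delta$. The simplest example is the \emph{free state}, whose increments are independent with law proportional to $Q$. Let $W_n$ be the total increment along a self-avoiding path of length $n$ starting at $o$.

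\begin{thm}\label{thm:coex}
Let $Q\in l_1(\Z)$ be a transfer operator which satisfies one of the following conditions.
\begin{enumerate}
\item $(\|Q\|_{1,\Z},\|Q\|_{1,\Z\setminus\{0\}})\in H_d$.
\item $(\gamma,\delta)$ lies in the interior of $H_d$.
\end{enumerate}
Then Theorem \ref{thm:main} applies. Moreover, for all $q\geq2$ in the first case, and for all sufficiently large $q$ in the second, there is a tree-automorphism invariant gradient Gibbs measure $\nu_q$ which comes from a $q$-periodic boundary law. The $\nu_q$ differ from each other and from the free state, and for all $i,j\in\Z$
\begin{equation}\label{eq:deloc}
\lim_{n\to\infty}\nu_q(W_n=j)=0,\qquad \lim_{n\to\infty}\mu_i(W_n=j)>0 .
\end{equation}
\end{thm}

\section{Applications}\label{sec:appl}
\subsection{Binary tree}
For $d=2$, condition \eqref{eq:H} reads $\gamma\delta\leq\frac14$. For comparison, the boundary of $G_2$ is given by a root of a quartic \cite[Proposition 2]{HK21}. Every point of $G_2$ has $\gamma\delta\leq\gamma r(1-\gamma r)<\frac3{16}$, since $\gamma r<\frac14$ there.

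\subsection{SOS model}
Let $d=2$, $S=\Z$ and $Q(j)=e^{-\beta|j|}$. With $z=e^{3\beta/2}$, summing geometric series gives $\gamma^3=(z+1)^2/(z-1)^2$ and $\delta^3=2/(z^2-1)$. Hence \eqref{eq:H} becomes
\[
128(z+1)\leq(z-1)^3 .
\]
This holds strictly for $z\geq13.3$. The localization bounds and coexistence therefore hold for all $\beta\geq1.73$. The threshold computed in \cite{HK21} is approximately $1.997$.

\section{Proofs}\label{sec:proofs}
We use Young's convolution inequality \cite[Theorem 20.18]{HR79} in the form
\[
\|f*g\|_{d+1,S}\leq\|f\|_{\frac{d+1}2,S}\,\|g\|_{\frac{d+1}d,S},
\qquad\text{where }1+\tfrac1{d+1}=\tfrac2{d+1}+\tfrac d{d+1}.
\]
All series below have nonnegative terms and may be rearranged freely.

\begin{proof}[Proof of Proposition \ref{pro:bl}]
Write $\|\cdot\|$ for $\|\cdot\|_{d+1,S^*}$, and let $B$ be the set of all $u:S\to[0,\infty)$ with $u(0)=1$ and $\|u\|\leq\varepsilon$. For $u\in B$ we have $Q*u^d=Q+Q*(\one_{S^*}u^d)$, and the $\frac{d+1}{d}$-norm of $\one_{S^*}u^d$ is at most $\varepsilon^d$. The inequalities of Young and H\"older give, respectively,
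\begin{equation}\label{eq:est}
\|Q*u^d\|\leq\delta+\gamma\varepsilon^d=\varepsilon,
\qquad
1\leq(Q*u^d)(0)\leq1+\delta\varepsilon^d .
\end{equation}

\emph{The equation on $S^*$.} Define nonnegative functions on $S$ by
\[
a_0:=\one_{\{0\}},\qquad
a_{n+1}:=\one_{S^*}\sum_{\substack{n_1,\dots,n_d\geq0\\ n_1+\dots+n_d=n}}Q*(a_{n_1}\cdots a_{n_d}),
\]
and put $s_N:=a_0+\dots+a_N$. Every product $a_{n_1}\cdots a_{n_d}$ with $n_1+\dots+n_d\leq N$ occurs in the expansion of $s_N^d$, so $s_{N+1}\leq Q*s_N^d$ on $S^*$. Since $s_0\in B$, induction and \eqref{eq:est} give $s_N\in B$ for all $N$. By monotone convergence,
\[
x_t:=\sum_{n\geq0}a_nt^n\in B\qquad\text{for all }t\in[0,1].
\]
Expanding $x_t^d$ and using the recursion, we find $x_t=t\,Q*x_t^d$ on $S^*$.

\emph{The equation at $0$.} The function $h(t):=t\,(Q*x_t^d)(0)$ is a power series in $t$ with nonnegative coefficients. We have $h(0)=0$, and $1\leq h(1)<\infty$ by \eqref{eq:est}. The series thus converges uniformly on $[0,1]$, and $h$ is continuous there. By the intermediate value theorem, $h(t)=1=x_t(0)$ for some $t\in(0,1]$. For this $t$, the function $x:=x_t$ solves \eqref{eq:bl} on all of $S$.

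\emph{The bounds.} As $x\in B$, we have $\|x\|\leq\varepsilon$. Keeping only the term $j=0$ of the convolution in \eqref{eq:bl} gives $x\geq tQ>0$, and hence $\|x\|\geq t\delta$. Finally, $h(t)=1$ and \eqref{eq:est} give $t\geq1/(1+\delta\varepsilon^d)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gibbs}]
For finite, connected, nonempty $\Lambda\subset V$ and $\omega\in S^{\Lambda\cup\partial\Lambda}$ put
\begin{equation}\label{eq:m}
m_\Lambda(\omega):=\prod_{\{v,w\}\in L_\Lambda}tQ(\omega_v-\omega_w)\prod_{w\in\partial\Lambda}x(\omega_w)^d .
\end{equation}
Each $w\in\partial\Lambda$ has exactly one neighbor $v\in\Lambda$. By \eqref{eq:bl}, summation over $\omega_w$ replaces the two factors containing $\omega_w$ by $x(\omega_v)$. Consequently, for $v\in\partial\Lambda$, summing $m_{\Lambda\cup\{v\}}$ over its $d$ new spins gives $m_\Lambda$. Likewise, summing $m_{\{v\}}$ over its $d+1$ boundary spins gives $x(\omega_v)^{d+1}$. So the $m_\Lambda$ are consistent and have the same finite mass $\sum_ix(i)^{d+1}$. After normalization, Kolmogorov's theorem extends them to a probability measure $\mu$ with the required marginal. It is automorphism invariant because \eqref{eq:m} is.

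Let $\Delta$ be finite and take any $\Lambda\supset\Delta$ as above. Then $m_\Lambda$ is the product of \eqref{eq:spec} and a strictly positive factor which does not depend on $\omega_\Delta$. Since $m_\Lambda$ has finite mass, all partition functions in $\Delta$ are finite. The same factorization shows that $K_\Delta$ preserves $m_\Lambda$. As $\Lambda$ can be arbitrarily large, $\mu K_\Delta=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $x$ from Proposition \ref{pro:bl}, and let $\mu_0$ be the measure given by Lemma \ref{lem:gibbs}. Its shifts $\mu_i$ are again automorphism invariant Gibbs measures, because \eqref{eq:spec} depends only on differences. We have
\[
\frac{\mu_i(\sigma_o\neq i)}{\mu_i(\sigma_o=i)}=\|x\|_{d+1,S^*}^{d+1},
\]
which gives \eqref{eq:new}. From \eqref{eq:eps} we get $\gamma\varepsilon^{d-1}<1$ and $\delta<\varepsilon<1$. Thus $x\leq\varepsilon<x(0)$ on $S^*$. The marginal of $\mu_i$ therefore has its unique maximum at $i$, and the $\mu_i$ are distinct. Finally, \eqref{eq:new} implies \eqref{eq:old} because
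\[
\varepsilon=\frac{\delta}{1-\gamma\varepsilon^{d-1}}
\qquad\text{and}\qquad
\frac1{1+\delta\varepsilon^d}\geq1-\delta\varepsilon^d>0 .\qedhere
\]
\end{proof}

This completes the proof of the main theorem. For the coexistence statement we need one more standard fact \cite[Chapter 1]{N97}. If $P$ is a stochastic matrix with strictly positive entries on a countable set, and $\rho$ is an invariant measure with values in $(0,\infty)$, then
\begin{equation}\label{eq:markov}
\lim_{n\to\infty}P^n(i,j)=\frac{\rho(j)}{\sum_l\rho(l)},
\end{equation}
where the right-hand side is $0$ if the sum diverges. The case of finite mass is used in \cite{HK21} to prove localization. The case of infinite mass will replace the Fourier argument given there for delocalization. The passage from periodic boundary laws to gradient measures is due to K\"ulske and Schriever \cite{KS17}, and we reprove what we need of it.

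\begin{proof}[Proof of Theorem \ref{thm:coex}]
\emph{Periodic solutions.} For $\bar\imath\in\Z_q$ put $Q_q(\bar\imath):=\sum_{j\in\bar\imath}Q(j)$. Let $(\gamma_q,\delta_q)$ be the pair of norms of the transfer operator $Q_q/Q_q(0)$ on $\Z_q$.

Since $Q_q(0)\geq1$ and $p$-norms are bounded by $1$-norms, both $(\gamma,\delta)$ and $(\gamma_q,\delta_q)$ are coordinatewise at most $(\|Q\|_{1,\Z},\|Q\|_{1,\Z\setminus\{0\}})$. In the first case they therefore lie in $H_d$. In the second case, regard $Q_q$ as a function on $I_q:=\Z\cap(-q/2,q/2]$, extended by zero. Then
\[
\|Q_q-Q\|_{1,\Z}=2\sum_{j\notin I_q}Q(j)\longrightarrow0\qquad(q\to\infty).
\]
So $(\gamma_q,\delta_q)\to(\gamma,\delta)$, and $(\gamma_q,\delta_q)\in H_d$ for large $q$.

In both cases Theorem \ref{thm:main} applies on $\Z$, and Proposition \ref{pro:bl} applies on $\Z_q$. Lift the solution from $\Z_q$ to $\Z$ and divide $t$ by $Q_q(0)$. This gives a positive $q$-periodic solution $x$ of \eqref{eq:bl} on $\Z$ which is maximal exactly on $q\Z$.

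\emph{The gradient measure.} The weights \eqref{eq:m} for this $x$ are still consistent. Applying Kolmogorov's theorem on each set $\{\sigma_o=i\}$, which has mass $x(i)^{d+1}$, we obtain a $\sigma$-finite measure $m$ with marginals $m_\Lambda$. As in Lemma \ref{lem:gibbs}, it is preserved by tree automorphisms and by the kernels $K_\Delta$. It is also preserved by shifts in $q\Z$. Each set $D_v:=\{0\leq\sigma_v<q\}$ is a fundamental domain of finite mass for these shifts. Hence, for gradient events $A$,
\[
\nu_q(A):=m(A\cap D_v)/m(D_v)
\]
does not depend on $v$, and so $\nu_q$ is automorphism invariant. Given $\Delta$, choose $v\notin\Delta$. Then $K_\Delta$ does not change $\sigma_v$, so it preserves the restriction of $m$ to $D_v$. Thus $\nu_qK_\Delta=\nu_q$.

\emph{Behavior along a path.} Let $x$ be either this periodic solution or the summable one behind $\mu_0$. In \eqref{eq:m}, take for $\Lambda$ a path and sum over the boundary spins. This shows that the heights along the path form a Markov chain with transition matrix
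\[
P(i,j)=tQ(i-j)\,x(j)^d/x(i).
\]
The measure $x^{d+1}$ is reversible for $P$, hence invariant. The probability of $\{W_n=j\}$ is $\sum_i\alpha(i)P^n(i,i+j)$, where the probability vector $\alpha$ is proportional to $x^{d+1}$ on $\{0,\dots,q-1\}$ for $\nu_q$, and on $\Z$ for $\mu_0$. By \eqref{eq:markov} and dominated convergence, the limit is $0$ for $\nu_q$, and is $\sum_i\alpha(i)\alpha(i+j)>0$ for $\mu_0$ and its shifts. This proves \eqref{eq:deloc}.

\emph{Distinctness.} The case $n=1$ shows that $\nu_q(W_1=j)/Q(j)$ is a positive constant times
\[
\sum_{i=0}^{q-1}x(i)^d\,x(i+j)^d .
\]
By the Cauchy--Schwarz inequality this is maximal exactly when $x(\cdot+j)=x$, that is, for $j\in q\Z$. So $\nu_q$ determines $q$. For the free state the same ratio is constant in $j$, so the free state is none of the $\nu_q$.
\end{proof}

\end{document}
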